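\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\un}[1]{(\Z/#1\Z)^\times}
\newcommand{\ee}{\mathbf e}

\title[Supersingular quotients of Fermat curves]{Chebyshev Curves and the Classification of Supersingular Galois Quotients of Fermat Curves}
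\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tafazolian and Top determined, for odd $d$ and $p\equiv1\pmod4$, when the
Chebyshev curve $y^2=\varphi_d(x)$ is supersingular in characteristic $p$,
and showed that it is then maximal over some finite field. This curve is the
quotient of a Fermat curve by a non-diagonal group. We classify the
supersingular quotients of all Fermat curves by all groups of automorphisms,
in every characteristic. Apart from five explicit infinite families and two
sporadic cases, a quotient is supersingular exactly when the associated
abelian three-point cover is. For non-diagonal quotients we also decide
whether the curve becomes maximal. For $y^2=\varphi_d(x)$, with arbitrary $d$
and $p\nmid2d$, supersingularity fails to imply this precisely when
$d=2^a\geq8$ and $p\equiv5\pmod8$. The classification is deduced from an
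exact formula for the angle rank of every quotient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A curve over $\F_Q$ is supersingular if each of its Frobenius eigenvalues is
$\sqrt Q$ times a root of unity, and maximal if each of them is $-\sqrt Q$.
Define $\varphi_d\in\Z[x]$ by $\varphi_d(t+t^{-1})=t^d+t^{-d}$, and consider
in characteristic $p\nmid2nd$ the Chebyshev curve
\[
 \Hh_{n,d}:\quad y^n=\varphi_d(x).
\]
Answering questions from \cite{TT25}, Tafazolian and Top
\cite[Theorem~1.1]{TT26} treated the case where $n=2$, $d\geq3$ is odd and
$p\equiv1\pmod4$. There supersingularity is equivalent to maximality over
some finite field, and holds exactly when $d$ is a power of a prime
$\ell\equiv1\pmod4$ and $p$ is a primitive root modulo $d$. These curves are
unexpected: each is the quotient by an involution of an abelian cover of the
line with three branch points, and that cover is not supersingular. In this
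paper we find every instance of this phenomenon among the Galois quotients of
Fermat curves.

Let $F_N$ be the curve $X_1^N+X_2^N+X_3^N=0$ over $\overline\F_p$, where
$p\nmid N$, and let $T=\mu_N^3/\mu_N$ be its group of diagonal automorphisms.
If $N-1$ is a power of $p$, then $F_N$ is a Hermitian curve and all its
quotients are supersingular. For every other $N\geq4$, the full automorphism
group is $T\rtimes S_3$ \cite{Leopoldt}. We therefore fix a subgroup
$G\leq T\rtimes S_3$, write $W$ for its image in $S_3$, and put
\[
 C=F_N/G,\qquad X=F_N/(G\cap T).
\]
The characters of $T$ are the elements killed by $N$ in
\[
 \A=\{(a_1,a_2,a_3)\in(\Q/\Z)^3:a_1+a_2+a_3=0\},
\]
where $\lambda=(a_1,a_2,a_3)$ sends $\tau$ to $\prod\tau_i^{Na_i}$. Let
$\Lambda\leq\A$ be the group of characters trivial on $G\cap T$, and let $m$
be its exponent. We call $G$ \emph{twisted} if $3\mid m$ and
$(\tau_1\tau_2\tau_3)^{N/3}\neq1$ for some $\tau\pi\in G$, with $\tau\in T$
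and $\pi\in S_3$.

When $|W|=2$, the group $G$ determines for $C$ one of the equations
\begin{equation}\label{eq:four}
\begin{aligned}
 y^n&=\varphi_d(x),& y^n&=\varphi_d(x)-2,\\
 y^n&=(x+2)^{n/2}\varphi_d(x),\qquad& y^n&=(x^2-4)^{n/2}\varphi_d(x),
\end{aligned}
\end{equation}
with $n$ odd in the second and even in the last two
(Lemma~\ref{lem:equations}), and we refer to $C$ by this equation. If $d$ is
at most $2$, $3$, $1$, $1$, respectively, then the curve is itself a cyclic
cover of the line with at most three branch points, so it is also obtained
with $W=1$. We call $G$ \emph{reduced} unless it is one of these redundant
groups. Every quotient is thus isomorphic to one given by a reduced group.

Write $\langle p\rangle_r$ for the subgroup of $\un r$ generated by $p$, and
$U_d=\un d/\{\pm1\}$. The letter $\ell$ always denotes a prime.

\begin{theorem}\label{thm:main}
Let $G$ be reduced and let $C$ have positive genus. The cover $X$ is
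supersingular if and only if
\begin{enumerate}
\item[(A)] $-1\in\langle p\rangle_m$, or
\item[(B)] $\Lambda$ is generated by a permutation of $\frac1m(1,-q,q-1)$,
where $q$ is a power of $p$, and $-1\in\langle p\rangle_{m/\gcd(m,q-1)}$.
\end{enumerate}
If $X$ is supersingular, then so is $C$. If $X$ is not supersingular, then
$C$ is supersingular exactly in the following cases, in each of which $X$
indeed fails to be supersingular.
\begin{enumerate}
\item $C=\Hh_{2,d}$ with $d=\ell^a$ or $2\ell^a$, where
$\ell\equiv p\equiv1\pmod4$ and $p$ generates $\un{\ell^a}$.
\item $C=\Hh_{2,d}$ with $d=2^a\geq4$, and $p\equiv5\pmod8$.
\item $C=\Hh_{n,d}$ with $n\geq4$ even and $d=\ell^a$, where
$\ell\equiv3\pmod4$ and $\ell\nmid n$; the prime $p$ generates $U_d$; and
$\langle p\rangle_{2n}$ has order prime to $|U_d|$ and contains $n-1$ and
$\ell$.
\item $C$ is $y^n=\varphi_5(x)-2$ with $\gcd(n,10)=1$; one has
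$p\equiv\pm2\pmod5$; and $\langle p\rangle_n$ has odd order and contains $-2$
and $-5$.
\item $W=A_3$, the group $G$ is twisted, and $m=3\ell^a$ with
$\ell\equiv p\equiv1\pmod3$; and either $|\Lambda|=3m$ and $p$ generates
$\un{\ell^a}$, or $|\Lambda|=m$ and $p$ generates the quotient of
$\un{\ell^a}$ by its subgroup of order $3$.
\item $W=S_3$, $|\Lambda|=48$ and $p\equiv5\pmod{12}$.
\item $W=S_3$, $|\Lambda|=75$ and $p\equiv7,11$ or $13\pmod{15}$.
\end{enumerate}
\end{theorem}

The theorem of Tafazolian and Top corresponds to odd $d$ in case~(1). Its
other assertion, that supersingularity implies maximality, extends as
follows. Since $C$ is a quotient of $F_m$, we regard it as a curve over
$\F_p(\mu_m)$.

\begin{theorem}\label{thm:maximal}
Let $G$ be reduced with $W\neq1$, and let $C$ be supersingular of positive
genus. Then $C$ is maximal over some finite extension of $\F_p(\mu_m)$, with
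exactly the following exceptions:
\begin{itemize}
\item case \emph{(2)} with $d\geq8$;
\item case \emph{(3)} with $n\equiv2\pmod4$ or $\left(\frac\ell p\right)=1$;
\item case \emph{(4)};
\item case \emph{(7)} with $p\equiv7$ or $13\pmod{15}$.
\end{itemize}
For $C=\Hh_{n,d}$, the same holds with $\F_p$ in place of $\F_p(\mu_m)$.
\end{theorem}

We also measure how far the remaining curves are from being supersingular.
The \emph{angle rank} $\delta(C)$ of a curve over $\F_Q$ is the rank of the
multiplicative group generated by the numbers $\alpha/\sqrt Q$, with $\alpha$
a Frobenius eigenvalue; see \cite{DKZ}. It is zero exactly for supersingular
curves. Proposition~\ref{prop:rank} and the results of
Section~\ref{sec:characters} give $\delta(C)$ for every reduced $G$ and every
$p$. For the hyperelliptic curves of \cite{TT26} the outcome is the
following.

\begin{theorem}\label{thm:hyper}
Let $d\geq3$ and $p\nmid2d$. Put $\Gamma=\un4\times U_d$ for odd $d$ and
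$\Gamma=\un{2d}$ for even $d$, and let $H\leq\Gamma$ be generated by $p$. If
$-1\in H$, then $\delta(\Hh_{2,d})=0$. Otherwise
\[
 \delta(\Hh_{2,d})=\tfrac12[\Gamma:H]-
 \begin{cases}
 1&\text{if every odd prime dividing $pd$ is $1$ modulo $4$,}\\
 0&\text{if not.}
 \end{cases}
\]
Moreover, $\Hh_{2,d}$ is supersingular if and only if it is maximal over some
finite extension of $\F_p$, or else $d=2^a\geq8$ and $p\equiv5\pmod8$.
\end{theorem}

\subsection*{Method}
As in \cite{TT26}, we expand the slopes in Dirichlet characters and use the
non-vanishing of $L(0,\chi)$ for odd $\chi$. The angle rank is then a count
of characters, by the argument behind Kubota's formula for the rank of a CM
type \cite{Kubota}. The main task is to find the characters that contribute
to $X$ but not to $C$. Instead of examining the CM factors one at a time, we
sum over a fibre of a coordinate projection of $\Lambda$. The distribution
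relation for the Bernoulli function evaluates such a sum, and the resulting
identities leave very few possibilities. Maximality is decided by congruences
for Jacobi sums and by the Hasse--Davenport relations.

\subsection*{Relation to earlier work}
Condition~(A) for the Fermat curve itself is classical
\cite{ShiodaKatsura}. The cyclic covers $X$, with conditions~(A) and~(B), are
the subject of Aoki's paper \cite{Aoki}. Particular abelian covers are
treated in \cite{KodamaWashio,Hurwitz,CMS}, and computations for general ones
appear in \cite{Schmidt}. The vanishing characters for cyclic covers of prime
degree are studied in \cite{FGL}. We include a short proof for all $X$, based
on the Fourier argument familiar from the terminal lemma \cite{MS}; our
contribution is the case $W\neq1$. For such groups, genus formulas are due to
Re \cite{Re}, and some of the quotients with $|W|\geq3$ are studied over $\C$
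in \cite{Taf}. The maximal curves $\Hh_{2,d}$, including those in
cases~(1) and~(2), are listed in \cite{TT26}. For odd $d$ and
$p\equiv3\pmod4$, the last assertion of Theorem~\ref{thm:hyper} is implicit
in the proof of \cite[Proposition~4.1.1]{TT25}.

\section{Preliminaries}\label{sec:prelim}

An affine equation stands for its smooth projective model. Euler's function
is denoted by $\phi$, and $\A[k]$ is the $k$-torsion of $\A$. An element of
$\A$ is \emph{degenerate} if one of its coordinates is zero. Using the power
maps between Fermat curves, we may replace $N$ by any multiple of $m$ prime
to $p$ without changing $C$, $X$ or $\Lambda$. Unless stated otherwise,
$N=m$.

\subsection{Gauss and Jacobi sums}
Fix a prime $\mathfrak p$ of $\overline\Q$ above $p$. Let $Q$ be a power of
$p$, let $\omega$ be the Teichm\"uller character of $\F_Q$ at $\mathfrak p$,
and let $\psi$ be the canonical additive character. For $z\in\Q/\Z$ and
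$\lambda\in\A$, both killed by $Q-1$, put
\[
 \omega_z=\omega^{-(Q-1)z},\qquad
 g(z)=-\sum_{x\in\F_Q^\times}\omega_z(x)\psi(x),\qquad
 j(\lambda)=j_Q(\lambda)=\frac{g(a_1)g(a_2)g(a_3)}Q.
\]
The facts below can be found in \cite[Chapters~1, 2 and~11]{BEW}. We have
$g(0)=1$, $g(pz)=g(z)$, and $g(z)g(-z)=\omega_z(-1)Q$ for $z\neq0$. If
$r\lambda=0$, then $j(\lambda)\in\Q(\zeta_r)$, and the automorphism
$\sigma_u:\zeta_r\mapsto\zeta_r^u$ sends $j(\lambda)$ to $j(u\lambda)$. The
Hasse--Davenport relations give $j_{Q^k}(\lambda)=j_Q(\lambda)^k$ and
\begin{equation}\label{eq:HD}
 \prod_{r\xi=0}g(z+\xi)=\omega_{rz}(r)^{-1}g(rz)\,Q^{(r-1)/2}
 \qquad(r\mid Q-1,\ r\text{ odd}).
\end{equation}
If $Q=q^2$ and $z\neq0$ is killed by $q+1$, then Stickelberger's evaluation
reads
\begin{equation}\label{eq:pure}
 g(z)=-(-1)^{(q+1)z}q\quad(p\neq2),\qquad g(z)=-q\quad(p=2).
\end{equation}
Finally, if $\mu$ has $\ell$-power order, with $\ell\neq p$, and
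$\mathfrak l$ is a prime of $\overline\Q$ above $\ell$, then termwise
comparison of the Gauss sums gives
\begin{equation}\label{eq:congruence}
 j(\lambda+\mu)\equiv j(\lambda)\pmod{\mathfrak l}.
\end{equation}

Let $S(C)$ be the set of nondegenerate $\lambda\in\Lambda$ such that
\begin{equation}\label{eq:S}
 \lambda(\tau)=\sgn\pi\quad\text{whenever }\tau\pi\in G
 \text{ and }\pi\lambda=\lambda.
\end{equation}
This set is stable under $W$ and under $\un m$. For the group $G\cap T$, the
definition gives the set $S(X)$ of all nondegenerate elements of $\Lambda$.

\begin{lemma}\label{lem:eigenvalues}
If $Q\equiv1\pmod m$, the Frobenius eigenvalues of $C$ over $\F_Q$ are the
numbers $j(\lambda)$, one for each $W$-orbit in $S(C)$.
\end{lemma}

\begin{proof}
The space $H^1(F_m)$ is a sum of eigenlines $L_\lambda$ for $T$, indexed by
the nondegenerate $\lambda\in\A[m]$. With a suitable identification of roots
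of unity, Frobenius acts on $L_\lambda$ by $j(\lambda)$ \cite{Weil}. The
action of $T\rtimes S_3$ can be computed over $\C$, by smooth proper base
change. There the lines are spanned by the residues of
\[
 X_1^{b_1-1}X_2^{b_2-1}X_3^{b_3-1}\,
 \frac{X_1\,dX_2\wedge dX_3+X_2\,dX_3\wedge dX_1+X_3\,dX_1\wedge dX_2}
 {X_1^m+X_2^m+X_3^m},
\]
with $b_i\geq1$ and $\sum b_i=m$, and by their complex conjugates. Hence an
element $\tau\pi$ with $\pi\lambda=\lambda$ acts on $L_\lambda$ by
$\lambda(\tau)\sgn\pi$. Now $H^1(C)=H^1(F_m)^G$. A $G$-orbit of lines
contributes one dimension to this space if the stabilizer of a line acts
trivially on that line, and nothing otherwise.
\end{proof}

\subsection{Components of the Bernoulli function}
Define $B$ on $\Q/\Z$ by $B(0)=0$ and $B(z)=z-\frac12$ for $0<z<1$. Dirichlet
characters will always be taken primitive; the characters of $\un r$ are
those whose conductor divides $r$. We write $\chi_3$, $\chi_4$ and
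$\chi_{15}$ for the odd quadratic characters of conductors $3$, $4$ and $15$.
For an odd character $\chi$ of conductor $f$, one has
$L(0,\overline\chi)\neq0$, and we put
\[
 \beta(z)=\beta_\chi(z)=\frac{-1}{\phi(M)L(0,\overline\chi)}
 \sum_{u\in\un M}\overline\chi(u)B(uz).
\]
Here $M$ is any common multiple of $f$ and the order of $z$. The symbols $f$
and $\beta$ will always refer to the character $\chi$ under discussion.

\begin{lemma}\label{lem:beta}
The function $\beta$ is odd and has the following properties.
\begin{enumerate}
\item[(i)] For $k\geq1$, one has $\sum_{k\xi=0}\beta(z+\xi)=\beta(kz)$.
\item[(ii)] Let $\gcd(b,r)=1$. If $f\nmid r$, then $\beta(b/r)=0$. If
$f\mid r$, then
\[
 \beta(b/r)=\frac{\chi(b)}{\phi(r)}\prod_{\ell\mid r}
 \bigl(1-\overline\chi(\ell)\bigr).
\]
In particular, $\beta(1/f)\neq0$.
\item[(iii)] If $\xi$ has prime order $\ell$, and $\ell$ divides neither $f$
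nor the order of $z$, then
$\beta(z+\xi)=\frac{\chi(\ell)-1}{\ell-1}\beta(z)$.
\item[(iv)] If $f\mid r$, then $\sum_{rz=0}\beta(z)\ee(z)\neq0$, where
$\ee(z)=\exp(2\pi\sqrt{-1}\,z)$. In particular, the restriction of $\beta$ to
$\frac1r\Z/\Z$ has no nonzero period.
\end{enumerate}
\end{lemma}

\begin{proof}
Oddness and (i) are inherited from $B$. If $f\nmid r$, then $\chi$ is
nontrivial on the units congruent to $1$ modulo $r$, so $\beta(b/r)=0$. If
$f\mid r$, then (ii) follows from the identity
\[
 \sum_{u\in\un r}\overline\chi(u)B(u/r)
 =-L(0,\overline\chi)\prod_{\ell\mid r}\bigl(1-\overline\chi(\ell)\bigr);
\]
see \cite[Chapter~4]{Washington}. Applying (ii) to
$b/r+b'/\ell=(b\ell+b'r)/r\ell$ gives (iii).

For a unit $u$ modulo $r$, one has
$\sum_{rz=0}B(z)\ee(uz)=-\frac{\sqrt{-1}}2\cot(\pi u/r)$. The sum in (iv) is
therefore a nonzero multiple of
\[
 \sum_{u\in\un r}\chi(u)\cot\frac{\pi u}r
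 =\frac{2r}\pi L(1,\chi)\prod_{\ell\mid r}\Bigl(1-\frac{\chi(\ell)}\ell\Bigr)
 \neq0.\qedhere
\]
\end{proof}

\subsection{The angle rank}
For $\lambda\in\A$, put
\[
 \theta(\lambda)=\sum_iB(a_i),\qquad
 \theta_\chi(\lambda)=\sum_i\beta_\chi(a_i).
\]
Both vanish on degenerate elements, and $\theta=\pm\frac12$ elsewhere. Let
$V(C)$ be the set of odd characters $\chi$ such that $\theta_\chi$ is not
identically zero on $S(C)$. Their conductors divide $m$. If $C$ has positive
genus, then $V(C)$ is nonempty, by Fourier inversion.

\begin{proposition}\label{prop:rank}
One has $\delta(C)=\#\{\chi\in V(C):\chi(p)=1\}$.
\end{proposition}

\begin{proof}
Take $Q\equiv1\pmod m$. For $\lambda\in S(C)$, the number $j(\lambda)^2/Q$
has absolute value $1$ at every place not above $p$. By Kronecker's theorem,
$\delta(C)$ is the rank of the valuation vectors of these numbers at the
primes above $p$. Stickelberger's factorization gives
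\[
 \frac{v_{\mathfrak p}(\sigma_uj(\lambda))}{v_{\mathfrak p}(Q)}
 =\frac12+\frac1{|\langle p\rangle_m|}
 \sum_{h\in\langle p\rangle_m}\theta(hu\lambda).
\]
Thus $\delta(C)$ is the dimension of the complex span of the odd functions
$u\mapsto\sum_h\theta(hu\lambda)$ on $\un m$. This span is stable under
translation, so it has as a basis the characters occurring in these
functions. The coefficient of an odd $\chi$ in the function attached to
$\lambda$ is a nonzero multiple of $\theta_\chi(\lambda)\sum_h\chi(h)$.
\end{proof}

\section{The quotient curves}\label{sec:quotients}

\subsection{One transposition}\label{sec:two}
Let $W$ be generated by $s=(1\,2)$. Let $n$ and $e$ be the orders of the
images of $\Lambda$ under $a_3$ and $a_1-a_2$, and write
\[
 [\eta,\xi]=(\eta+\xi,\eta-\xi,-2\eta)\in\A.
\]
Then $\Lambda$ lies in the group
$\Lambda_{n,e}=\{[b/2n,c/2e]:b,c\in\Z\}$, which has order $2ne$ and exponent
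$2\lcm(n,e)$. An element $\tau s\in G$ defines a character
$\varepsilon(\lambda)=\lambda(\tau)$ of the group $\Lambda^s$ of fixed
points, and this character does not depend on the choice of $\tau$.

\begin{lemma}\label{lem:types}
The group $G$ is of one of the following types:
\begin{enumerate}
\item[I.] $\Lambda=\Lambda_{n,e}$ and $\varepsilon=1$;
\item[II.] $\Lambda=\Lambda_{n,e}$ and $\varepsilon$ has order $2$;
\item[III.] $\Lambda=\{[b/2n,c/2e]:b\equiv c\bmod2\}$ has order $ne$, with
$n\equiv e\pmod2$, and $\varepsilon=1$.
\end{enumerate}
The type and the pair $(n,e)$ determine $G$ up to conjugation by $T$. The set
$S(C)$ consists of the nondegenerate $\lambda\in\Lambda$ with $a_1\neq a_2$
and, in type~\emph{II} only, the nondegenerate $[\eta,0]$ with
$n\eta=\frac12$.
\end{lemma}

\begin{proof}
Let $L$ be the lattice of pairs $(b,c)$ with $[b/2n,c/2e]\in\Lambda$. Since
$\lambda+s\lambda=[-a_3,0]$ and $\lambda-s\lambda=[0,a_1-a_2]$, it contains
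$2\Z^2$. It also contains $(n,e)$, and hence, by the definition of $n$ and
$e$, it projects onto both factors of $\Z^2$. This leaves the two stated
possibilities for $\Lambda$. The group $\Lambda^s$ is cyclic of order
$|\Lambda|/e$, that is, $2n$ or $n$. Since $(\tau s)^2\in G\cap T$, the
character $\varepsilon$ kills all $\lambda+s\lambda$, which form the subgroup
of order $n$. This gives the three types.

Two elements of $T/(G\cap T)$ that agree on $\Lambda^s=\ker(1-s)$ differ, by
duality, by an element in the image of $1-s$. This proves the conjugacy
assertion. The description of $S(C)$ is \eqref{eq:S}.
\end{proof}

\begin{lemma}\label{lem:equations}
Over $\overline\F_p$, the curve $C$ has the equation
\[
\begin{array}{ll}
 y^n=\varphi_e(x)&\text{in type \emph{I}},\\
 y^n=\varphi_{2e}(x)-2&\text{in type \emph{II} with $n$ odd},\\
 y^n=(x^2-4)^{n/2}\varphi_e(x)&\text{in type \emph{II} with $n$ even},\\
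 y^n=\varphi_e(x)-2&\text{in type \emph{III} with $n$ odd},\\
 y^n=(x+2)^{n/2}\varphi_{e/2}(x)\quad&\text{in type \emph{III} with $n$ even}.
\end{array}
\]
\end{lemma}

\begin{proof}
In type~III with $n$ odd, the function field of $X$ is generated by
$t=-(X_1/X_2)^{N/e}$ and $y=-(X_3^2/X_1X_2)^{N/n}$. These satisfy
$y^n=t^e+t^{-e}-2$, and $s$ inverts $t$ and fixes $y$.

In the other cases $p$ is odd, and we take $N=2\lcm(n,e)$. Put
$t=(X_1/X_2)^{N/2e}$ and $z=\zeta(X_3^2/X_1X_2)^{N/2n}$, where $\zeta^n=-1$.
Then $z^n=t^e+t^{-e}$. The function field of $X$ is generated by $t,z$ in
types~I and~II, and by $t^2,tz$ in type~III. Choose $\alpha$ with
$\alpha^{2e}=-1$. Up to conjugation, the involution of $X$ and generators
$x,y$ of its fixed field are
\[
\begin{array}{llll}
 \text{I:}&(t,z)\mapsto(t^{-1},z),&x=t+t^{-1},&y=z;\\
 \text{II, $n$ odd:}&(t,z)\mapsto(\alpha^2t^{-1},-z),&x=t/\alpha+\alpha/t,&y=-z^2;\\
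 \text{II, $n$ even:}&(t,z)\mapsto(t^{-1},-z),&x=t+t^{-1},&y=z(t-t^{-1});\\
 \text{III, $n$ even:}&(t,z)\mapsto(t^{-1},z),&x=t^2+t^{-2},&y=z(t+t^{-1}).
\end{array}
\]
Computing $y^n$ gives the equations.
\end{proof}

In type~I these formulas are defined over $\F_p(\mu_m)$, so
Lemma~\ref{lem:eigenvalues} applies to the model $y^n=\varphi_d(x)$. The
group $G$ is reduced when $e\geq3$ in type~I, $e\geq2$ in type~II, and
$e\geq4$ in type~III. In the other cases the polynomial in \eqref{eq:four}
has at most two distinct roots, except in type~II with $n$ even and $e=1$.
There $u=z^2$ and $v=z(t-t^{-1})$ give the model $v^2=u(u^n-4)$, a cyclic
cover of degree $2n$ of the $u^n$-line with three branch points. This
justifies the restriction to reduced groups.

\subsection{Three-cycles}\label{sec:three}
Suppose that $W\supseteq A_3$. Identify $\A$ with
$\Q(\zeta_3)/\Z[\zeta_3]$, so that a three-cycle acts as $\zeta_3$. Then
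$\Lambda$ is the $\mathfrak a$-torsion for an ideal $\mathfrak a$ of
$\Z[\zeta_3]$. The $\sqrt{-3}$-torsion, which is the fixed group of $A_3$, is
generated by $\lambda_0=(\frac13,\frac13,\frac13)$.

If $W=A_3$, then \eqref{eq:S} gives $S(C)=S(X)\setminus\{\pm\lambda_0\}$ for
twisted $G$, and $S(C)=S(X)$ otherwise.

If $W=S_3$, then $\mathfrak a=\overline{\mathfrak a}$, so $\mathfrak a=(k)$
or $(k\sqrt{-3})$ for an integer $k\geq1$. Thus
\begin{equation}\label{eq:S3}
 \Lambda=\A[k],\ m=k,\qquad\text{or}\qquad
 \Lambda=\{\lambda:k\lambda\in\langle\lambda_0\rangle\},\ m=3k.
\end{equation}
In both cases $|\Lambda|=mk$. The inverse image in $G$ of a subgroup of order
$2$ of $W$ has $(n,e)=(m,k)$, so it is of type~III. Hence $S(C)$ consists of
the elements of $\Lambda$ with three distinct nonzero coordinates. There are
none if $k\leq3$, since the coordinates differ by multiples of $1/k$ and have
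sum zero. There are also none if $m=k\leq5$.

\section{The vanishing characters}\label{sec:characters}

We first compute $V(X)$, and then the set
\[
 E=V(X)\setminus V(C).
\]

\subsection{The abelian cover}
Let $m_i$ be the order of the image of $\Lambda$ under $a_i$. Any two of the
$m_i$ have least common multiple $m$.

\begin{proposition}\label{prop:abelian}
Let $\chi$ be odd. If $\Lambda$ is not cyclic, then $\chi\in V(X)$ if and
only if $f$ divides some $m_i$. If $\Lambda$ is generated by
$(b_1/m_1,b_2/m_2,b_3/m_3)$, then $\chi\in V(X)$ if and only if
$\sum_{i:\,m_i=r}\chi(b_i)\neq0$ for some multiple $r$ of $f$.
\end{proposition}

\begin{proof}
If $f$ divides no $m_i$, then $\theta_\chi=0$ on $\Lambda$. Suppose that
$\theta_\chi=0$ on $\Lambda$ although $f$ divides some $m_i$, and choose such
an $i$ with $m_i$ largest. By Lemma~\ref{lem:beta}(iv), the sum
$\sum_{\lambda\in\Lambda}\beta(a_k)\ee(a_i)$ is nonzero for $k=i$. It is
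therefore nonzero for some $k\neq i$. This requires $f\mid m_k$ and
$\ker a_k\subseteq\ker a_i$, so the two kernels are equal by the choice of
$i$. Their intersection is trivial, and hence $\Lambda$ is cyclic.

If $\lambda=(b_i/m_i)_i$ generates $\Lambda$, then for $t\in\Z$,
\[
 \theta_\chi(t\lambda)
 =\sum_{r:\,f\mid r}\Bigl(\sum_{i:\,m_i=r}\chi(b_i)\Bigr)\beta(t/r).
\]
The functions $t\mapsto\beta(t/r)$ with $f\mid r$ are linearly independent:
in a relation, take the largest $r$ that occurs, average against $\ee(t/r)$,
and use Lemma~\ref{lem:beta}(iv).
\end{proof}

\begin{corollary}\label{cor:abelian}
The curve $X$ is supersingular if and only if \emph{(A)} or \emph{(B)} holds.
\end{corollary}

\begin{proof}
We first show that (A) holds if $-1\in\langle p\rangle_{m_i}$ for all $i$.
For each prime power $r>2$ exactly dividing $m$, the solutions of
$p^k\equiv-1\pmod r$ are the odd multiples of an integer $k_r$. Each such $r$
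divides two of the $m_i$, so any two of these prime powers divide a common
$m_i$. Hence all $k_r$ have the same $2$-adic valuation, and their least
common multiple $k$ satisfies $p^k\equiv-1\pmod m$. By
Propositions~\ref{prop:rank} and~\ref{prop:abelian}, this settles the
noncyclic case.

Let $(a_1,a_2,a_3)$ generate $\Lambda$. By the same propositions and Fourier
inversion on the groups $\un r/\langle p\rangle_r$, the curve $X$ is
supersingular exactly when the multiset of the three orbits
$\langle p\rangle a_i$ is stable under negation. Either negation fixes all
three orbits, which is (A), or it fixes one and exchanges the other two,
which is (B).
\end{proof}

If $\Lambda$ is cyclic, then $W$ acts on it through a subgroup $D$ of
$\un m$. Otherwise put $D=1$. Let $\Gamma=\un m/D$.

\begin{corollary}\label{cor:Gamma}
Suppose that $|W|=2$ and $n<m$, or that $W=A_3$, or that $W=S_3$ and
$k\geq2$. Then $V(X)$ is the set of odd characters of $\Gamma$.
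\end{corollary}

\begin{proof}
Since $m_1=m_2=m$, this is clear for noncyclic $\Lambda$, which includes the
last case. Otherwise $\Lambda$ is generated by $\frac1m(1,w,-1-w)$, where $w$
generates $D$. If $|W|=2$, then $w^2=1$ and $w\equiv1\pmod n$, and the
criterion is that $1+\chi(w)\neq0$ or $f\mid n$. If $W=A_3$, then
$-1-w=w^2$, and the criterion is that $1+\chi(w)+\chi(w)^2\neq0$. Both are
equivalent to $\chi(w)=1$.
\end{proof}

\subsection{Chebyshev quotients}
We shall twice use the following consequence of Lemma~\ref{lem:beta}(i):
\begin{equation}\label{eq:pair}
 \theta_\chi([\eta,0])+\theta_\chi([\eta+\tfrac12,0])
 =2\beta(2\eta)+2\beta(-2\eta)=0.
\end{equation}

\begin{proposition}\label{prop:two}
Let $G$ be reduced with $|W|=2$. Then $E$ is empty, except possibly in the
following two situations.
\begin{enumerate}
\item[(a)] If $C=\Hh_{n,d}$ with $n$ even and $\gcd(n,d)\leq2$, then $E$
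consists of the odd $\chi$ such that $f\mid2n$, $f\nmid n$, and
$\chi(\ell)=1$ for every odd prime $\ell\mid d$.
\item[(b)] If $C$ is $y^n=\varphi_5(x)-2$ with $\gcd(n,10)=1$, then $E$
consists of the odd $\chi$ such that $f\mid n$ and $\chi(2)=\chi(5)=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $(n_0,e_0)=(2n,2e)$ in types~I and~II, and $(n_0,e_0)=(n,e)$ in type~III.
Then $e_0\geq4$, and
\[
 \Lambda^s=\{[\eta,0]:n_0\eta=0\},\qquad
 \Lambda\cap\ker a_3=\{[0,\xi]:e_0\xi=0\}.
\]
Let $\chi\in E$. Then $\theta_\chi$ vanishes on $\Lambda\setminus\Lambda^s$,
but not on all of $\Lambda^s$.

\emph{Case 1: $f\mid n$.} Let $\lambda\in\Lambda$ have third coordinate $c$.
Since $e\lambda\in\Lambda^s$, we have $e_0\lambda=[c',0]$ with $nc'=0$. By
Lemma~\ref{lem:beta}(i), the sum of $\theta_\chi$ over the fibre
$\{a_3=c\}$ of $\Lambda$ is
\begin{equation}\label{eq:fibre}
 2\beta(c')+e_0\beta(c).
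\end{equation}
If $n_0$ is even, the fibre meets $\Lambda^s$ in the empty set or in a pair
as in \eqref{eq:pair}, so \eqref{eq:fibre} is zero. Choose $c$ to maximize
$|\beta|$ on $\frac1n\Z/\Z$. The maximum is positive because $f\mid n$, and
we get $e_0\leq2$, a contradiction.

Hence $G$ is of type~III, with $n$ and $e$ odd and $e\geq5$. For $n\eta=0$,
the fibre over $-2\eta$ meets $\Lambda^s$ only in $[\eta,0]$. Comparing with
\eqref{eq:fibre} gives
$2\beta(e\eta)-e\beta(2\eta)=2\beta(\eta)-\beta(2\eta)$, that is,
\[
 2\beta(e\eta)=\bigl(2+(e-1)\chi(2)\bigr)\beta(\eta)\qquad(n\eta=0).
\]
At a maximum of $|\beta|$ we obtain $|2+(e-1)\chi(2)|\leq2$. Thus $e=5$ and
$\chi(2)=-1$, and then $\beta(5\eta)=-\beta(\eta)$. By
Lemma~\ref{lem:beta}(iv) this forces $5\nmid n$, and so $\chi(5)=-1$.

Conversely, let $\chi$ be as in (b). For $n\eta=0$ and $\xi$ of order $5$,
Lemma~\ref{lem:beta}(iii) gives
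\begin{equation}\label{eq:quintic}
 \theta_\chi([\eta,\xi])=-\tfrac12\beta(\eta)-\tfrac12\beta(\eta)+\beta(\eta)=0,
\end{equation}
whereas $\theta_\chi([1/f,0])=3\beta(1/f)\neq0$. So $\chi\in E$.

\emph{Case 2: $f\nmid n$.} Now $\theta_\chi=\beta(a_1)+\beta(a_2)$ on
$\Lambda$. As this is not identically zero on $\Lambda^s$, we have
$f\mid n_0$. Hence $n_0=2n$, and $n$ is even because no conductor is $2$
modulo $4$. Put $\eta=1/f$. Then $n\eta=\frac12$ and
$\theta_\chi([\eta,0])=2\beta(\eta)\neq0$, which excludes type~II. Thus
$C=\Hh_{n,d}$ with $d=e$.

Let $r=\gcd(n,d)$. Since $\A[r]\subseteq\Lambda$, we have
$\beta(\eta+\xi)+\beta(\eta+\xi')=0$ for all distinct
$\xi,\xi'\in\frac1r\Z/\Z$. For $r\geq3$ this would give $\beta(\eta)=0$, so
$r\leq2$. An odd prime $\ell\mid d$ therefore does not divide $2n$, and
\[
 0=\theta_\chi([\eta,1/\ell])=2\,\frac{\chi(\ell)-1}{\ell-1}\,\beta(\eta)
\]
gives $\chi(\ell)=1$.

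Conversely, let $\chi$ be as in (a). It lies in $V(X)$, because
$\theta_\chi([1/f,0])\neq0$. Let $\lambda\in\Lambda$ with $a_1\neq a_2$; we
must show that $\beta(a_1)+\beta(a_2)=0$.

Suppose that an odd prime $\ell$ divides the order of $a_1-a_2$. Then
$\ell\mid d$ and $\ell\nmid n$, so $\ell$ does not divide the order of
$a_1+a_2$. It therefore divides the orders of both $a_1$ and $a_2$, and both
terms vanish by Lemma~\ref{lem:beta}(ii).

If $a_1-a_2=\frac12$, the sum equals $\beta(2a_1)$. This is zero, since
$2a_1=\frac12-a_3$ is killed by $n$.

In the remaining case $a_1-a_2$ has order $2^i\geq4$. Then $4\mid d$, so
$n\equiv2\pmod4$ and $f\equiv4\pmod8$. The odd parts of $a_1$ and $a_2$
agree, and the $2$-part of $a_1+a_2$ is $0$ or $\frac12$. Hence the $2$-part
of $a_1$ has order $2^{i+1}$, and that of $a_2$ is $-1$ or $2^i-1$ times it.
Thus $a_2=ua_1$ for an integer $u$ that is $3$ modulo $4$ and $1$ modulo the
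odd part of $m$. Since $\chi(u)=-1$, the two terms cancel.
\end{proof}

\subsection{Quotients involving a three-cycle}

\begin{proposition}\label{prop:three}
Let $W=A_3$. Then $E\subseteq\{\chi_3\}$. Equality holds if and only if $G$
is twisted, $m=3r$ with $3\nmid r$, and the prime-to-$3$ part of $\Lambda$ is
cyclic. In that case all primes dividing $r$ are $1$ modulo $3$.
\end{proposition}

\begin{proof}
We may assume that $G$ is twisted. A character in $E$ satisfies
$\theta_\chi(\lambda_0)\neq0$, so it is $\chi_3$. Suppose that $\chi_3\in E$.
If $9\mid m$, then $\Lambda$ contains the $3\sqrt{-3}$-torsion, and hence
$\frac19(1,1,7)$. The value of $\theta_{\chi_3}$ there is
$3\beta(\frac19)\neq0$, so $9\nmid m$. If $\A[\ell]\subseteq\Lambda$ with
$\ell\neq3$, then Lemma~\ref{lem:beta}(iii) gives
\[
 0=\theta_{\chi_3}\bigl(\lambda_0+\tfrac1\ell(1,-1,0)\bigr)
 =\Bigl(1+2\,\frac{\chi_3(\ell)-1}{\ell-1}\Bigr)\beta(\tfrac13),
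\]
so $\ell=5$. But the value at $\lambda_0+\frac15(1,1,3)$ is
$-\frac32\beta(\frac13)\neq0$. This proves necessity.

Conversely, under the stated conditions the prime-to-$3$ part of $\Lambda$ is
generated by $\frac1r(1,w,w^2)$ with $1+w+w^2\equiv0\pmod r$. Hence
$\chi_3(\ell)=1$ for all $\ell\mid r$. The only nondegenerate elements of
$\A[3]$ are $\pm\lambda_0$, so for each $\lambda\in S(C)$ some $\ell\mid r$
divides the orders of all three coordinates. By Lemma~\ref{lem:beta}(ii),
$\theta_{\chi_3}(\lambda)=0$.
\end{proof}

\begin{proposition}\label{prop:six}
Let $W=S_3$ and let $C$ have positive genus. In the notation of
\eqref{eq:S3}, the set $E$ is empty except in the following situations:
\begin{enumerate}
\item[(a)] if $(k,m)=(4,12)$, then $V(C)=\{\chi_3\}$;
\item[(b)] if $(k,m)=(5,15)$, then $V(C)=\{\chi_{15}\}$;
\item[(c)] if $k=7$, then $E$ consists of the two characters of conductor $7$
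and order~$6$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $k\geq4$, and $m=3k$ if $k\leq5$. Let $\chi\in E$ and $mc=0$. The
fibre $\{a_3=c\}$ of $\Lambda$ consists of the elements $(c+\xi,-2c-\xi,c)$
with $k\xi=0$. As $3kc=0$, the sum of $\theta_\chi$ over it is
$k\beta(c)+2\beta(kc)$. Only elements with a repeated coordinate contribute
to this sum. They are $(c,-2c,c)$, $(-2c,c,c)$, and the $[\eta,0]$ with
$m\eta=0$ and $2\eta=-c$.

If $\chi=\chi_3$, take $c=\frac13$. For odd $k$ the only such element is
$\lambda_0$, and for even $k$ they form a pair as in \eqref{eq:pair}. Thus
$k+2\chi_3(k)$ is $3$ or $0$, which forces $k=5$.

Let $\chi\neq\chi_3$, so that $\beta(kc)=0$. For $3c\neq0$ the listed
elements are distinct. If $k$ is even, then \eqref{eq:pair} gives
\[
 (k-4)\beta(c)=-2\beta(2c),
\]
and this also holds trivially when $3c=0$. The right side has period
$\frac12$, so $k=4$ by Lemma~\ref{lem:beta}(iv). If $k$ is odd, taking
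$c=1/f$ gives
\begin{equation}\label{eq:k}
 k=5-2\chi(2)-2\overline\chi(2).
\end{equation}
Hence $k\leq9$. For $k=9$ we would have $\chi(2)=-1$ and $f\mid27$, and so
$\chi=\chi_3$, since $2$ is a primitive root modulo $27$. We are left with
$k=4,5,7$.

For $k=4$, the set $S(C)$ consists of the permutations of
$\pm\frac1{12}(1,7,4)$, where $\theta_{\chi_4}$ vanishes because
$\chi_4(7)=-1$. For $k=5$, it consists of the permutations of the unit
multiples of $\frac1{15}(1,4,10)=[\frac23,\frac25]$. There $\theta_\chi$
vanishes for $\chi_3$, by \eqref{eq:quintic}, and for both odd characters of
conductor $5$, because $\chi(4)=-1$. In each case one odd character of
$\un m$ remains, and $V(C)\neq\emptyset$.

For $k=7$, equation \eqref{eq:k} says that $\chi(2)$ has order $3$. Since
$f\mid21$, this singles out the characters in (c). Let $\chi$ be one of them.
An element of $S(C)$ has the form $\nu+\mu$, where
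$\nu\in\langle\lambda_0\rangle$ and $\mu\in\A[7]$ has distinct coordinates.
By Lemma~\ref{lem:beta}(iii), $\theta_\chi(\nu+\mu)$ is a multiple of
$\theta_\chi(\mu)$. Now $\mu$ is degenerate or a permutation of
$\pm\frac17(1,2,4)$, and $1+\chi(2)+\chi(4)=0$. So $\chi\notin V(C)$, while
$\chi\in V(X)$ by Corollary~\ref{cor:Gamma}.
\end{proof}

\section{The supersingular quotients}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about $X$ is Corollary~\ref{cor:abelian}, and
$V(C)\subseteq V(X)$. Call $p$ \emph{exceptional} if $C$ is supersingular and
$X$ is not. This requires $E\neq\emptyset$, so we only need to consider the
groups singled out in Propositions~\ref{prop:two}--\ref{prop:six}.
Corollary~\ref{cor:Gamma} applies to all of them. Let $H\leq\Gamma$ be
generated by $p$. By Proposition~\ref{prop:rank}, the prime $p$ is
exceptional if and only if $-1\notin H$ and every odd character of $\Gamma/H$
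lies in $E$.

For $|W|\leq3$, the set $E$ consists of the odd characters trivial on a
certain subgroup $R\leq\Gamma$, specified below. When $-1\notin H$, the odd
characters of $\Gamma/H$ generate its dual group. Hence $p$ is exceptional if
and only if
\begin{equation}\label{eq:criterion}
 -1\notin H\qquad\text{and}\qquad R\subseteq H.
\end{equation}

First consider Proposition~\ref{prop:two}(a). An odd character of $\un{2n}$
has $f\nmid n$ exactly when $\chi(n+1)=-1$, that is, when $\chi(n-1)=1$. So
$R$ is the inverse image of the subgroup $R_0\leq\un{2n}$ generated by $n-1$
and the odd primes dividing $d$.

Suppose that $\gcd(n,d)=1$. Then $\Lambda$ is cyclic and
$\Gamma=\un{2n}\times U_d$. The cyclic group $H$ contains $1\times U_d$ if
and only if $p$ generates $U_d$ and $|\langle p\rangle_{2n}|$ is prime to
$|U_d|$. In that case $H=\langle p\rangle_{2n}\times U_d$, and
\eqref{eq:criterion} says that $\langle p\rangle_{2n}$ contains $R_0$ but not
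$-1$.

For $n=2$, this means that $p$ and all primes dividing $d$ are $1$ modulo
$4$. Two such prime divisors would give two distinct quadratic characters of
the cyclic group $U_d$, so $d=\ell^a$. As $-1$ is a square modulo $d$, a
generator of $U_d$ is a primitive root. This is case~(1) with $d$ odd. For
$n\geq4$, the element $n-1$ has order $2$ and differs from $-1$, so a cyclic
group containing it has even order and does not contain $-1$. Then
$|U_d|=\phi(d)/2$ must be odd, so $d=\ell^a$ with $\ell\equiv3\pmod4$. This
is case~(3).

Suppose that $\gcd(n,d)=2$. Then $d\geq4$, and $\Gamma=\un{nd}$ equals
\[
 \un{2n}\times\un{\tfrac d2}\quad\text{if }4\nmid d,\qquad
 \un{\tfrac n2}\times\un{2d}\quad\text{if }4\mid d.
\]
The group $R$ contains $(n-1,1)$ and $(1,-1)$ in the first case, and $(-1,1)$
and $(1,1+d)$ in the second. For $n>2$ these are distinct involutions, which
is impossible if $R\subseteq H$. For $n=2$, condition \eqref{eq:criterion}
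says that $H=\ker\chi_4$ and that all odd primes dividing $d$ are $1$ modulo
$4$. The subgroup $\ker\chi_4$ of $\un{2d}$ is cyclic only for $d=2\ell^a$,
when it is isomorphic to $\un{\ell^a}$, and for $d=2^a$, when its generators
are the classes that are $5$ modulo $8$. This gives case~(1) with $d$ even,
and case~(2).

In Proposition~\ref{prop:two}(b), we have $\Gamma=\un n\times U_5$ and
$R=\langle-2,-5\rangle\times U_5$. Since $|U_5|=2$, the group $H$ contains
$1\times U_5$ exactly when $p\equiv\pm2\pmod5$ and $\langle p\rangle_n$ has
odd order. Then $-1\notin H$, and \eqref{eq:criterion} becomes case~(4).

In Proposition~\ref{prop:three}, we have $R=\ker\chi_3\simeq\un r/D$, and
\eqref{eq:criterion} says that $H=R$. Here $r>1$ because $C$ has positive
genus. The order of $D$ is $3$ if $|\Lambda|=m$, and $1$ if $|\Lambda|=3m$.
As it is odd, $R$ is cyclic only when $r$ is a prime power. This is case~(5).

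Finally, let $W=S_3$. In Proposition~\ref{prop:six}(a) and~(b), the curve $C$
is supersingular exactly when $\chi_3(p)=-1$ and $\chi_{15}(p)=-1$,
respectively, while $X$ is supersingular exactly when $p\equiv-1\pmod m$.
This gives cases~(6) and~(7). In Proposition~\ref{prop:six}(c) no prime is
exceptional: if $\chi\in E$ and $\chi(p)=1$, then $\chi^3\in V(C)$ is also
trivial at $p$.
\end{proof}

\section{The Frobenius eigenvalues}\label{sec:frob}

\begin{lemma}\label{lem:hermitian}
Let $q$ be a power of $p$, and let $a\in\Q/\Z$ satisfy $(q^2-1)a=0$ and
$(q-1)a\neq0$. Then $j_{q^2}(a,-qa,(q-1)a)=-q$.
\end{lemma}

\begin{proof}
Since $g(-qa)=g(-a)$, the left side equals $\omega_a(-1)g((q-1)a)$. For odd
$p$, the sign $\omega_a(-1)=(-1)^{(q^2-1)a}$ cancels the one in
\eqref{eq:pure}. For $p=2$ neither sign is present.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Suppose first that $X$ is supersingular. Under (A), take a power
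$q\equiv-1\pmod m$ of $p$. Then $C$ is covered by the Hermitian curve
$F_{q+1}$, so it is maximal over $\F_{q^2}$. If (B) holds and (A) does not,
then the coordinate $(q-1)/m$ has order less than $m$. So $W$ exchanges the
other two coordinates, and acts on $\Lambda$ as multiplication by $-q$. Hence
$q^2\equiv1\pmod m$, and Lemma~\ref{lem:hermitian} gives maximality over
$\F_{q^2}$. We turn to the seven remaining cases.

\emph{Cases (1) and (5).} Here $m=c\ell^a$ with $c=4$ or $3$. Moreover
$p\equiv\ell\equiv1\pmod c$, and $p$ is a nonsquare modulo $\ell$. Put
$q=p^{\phi(\ell^a)/2}$ and $Q=q^2$, so that $q\equiv-1\pmod\ell$ and
$Q\equiv1\pmod m$. For $\lambda\in S(C)$, the number $\zeta=j_Q(\lambda)/q$
is a root of unity in $\Q(\zeta_m)$ fixed by $\sigma_p$. Since
$p\not\equiv1\pmod\ell$, its order is prime to $\ell$. Write
$\lambda=\nu+\mu$ with $c\nu=0$ and $\ell^a\mu=0$. By \eqref{eq:congruence},
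\[
 -\zeta\equiv j_Q(\lambda)\equiv j_Q(\nu)=j_p(\nu)^{\phi(\ell^a)}\equiv1
 \pmod{\mathfrak l}.
\]
The last congruence holds because $j_p(\nu)$ is an $\mathfrak l$-adic unit of
$\Q(\zeta_c)$, a field in which $\ell$ splits. Hence $\zeta=-1$, and $C$ is
maximal over $\F_Q$.

\emph{Case (2).} By \cite[Theorem~1.3]{TT26}, for $p\equiv1\pmod4$ and
$4\mid d$ the curve $\Hh_{2,d}$ is maximal over some finite extension of
$\F_p$ exactly when $d=4$ and $p\equiv5\pmod8$. In that case it is maximal
over $\F_{p^2}=\F_p(\mu_8)$.

\emph{Case (3).} Put $2k=|\langle p\rangle_{2n}|$, $q=p^{k\phi(d)/2}$ and
$Q=q^2$. Since $\phi(d)/2$ is odd, $q\equiv n-1\pmod{2n}$. Thus $(q+1)/n$ is
an odd integer, and $Q\equiv1\pmod m$. The set $S(C)$ consists of the
$[\eta,\xi]$ with $\eta=b/2n$, $n\nmid b$, and $\xi$ of order $\ell^i$,
$1\leq i\leq a$. We claim that
\begin{equation}\label{eq:sign}
 j([\eta,\xi])=-(-\epsilon)^bq,\qquad\text{where }
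 \epsilon=\Bigl(\frac\ell p\Bigr)^k.
\end{equation}

The number $j([\eta,\xi])$ is fixed by $\sigma_p$ and by $D$. As
$H=\langle p\rangle_{2n}\times U_d$, it depends only on $\eta$ and $i$, and
it lies in the subfield of $\Q(\zeta_{2n})$ fixed by $\sigma_{n-1}$ and
$\sigma_\ell$. The order of the root of unity $j([\eta,\xi])/q$ therefore
divides $\gcd(2n,n-2,\ell-1)=2$. Next, $g(\ell\eta)=g(\eta)$ because
$\ell\in\langle p\rangle_{2n}$, and likewise for powers of $\ell$. Also
\[
 \omega_\eta(\ell)=\omega(\ell)^{-b\frac{q-1}2\cdot\frac{q+1}n}=\epsilon^b.
\]
Put $h=\phi(\ell^i)/2$. Dividing \eqref{eq:HD} for $r=\ell^i$ by the same
formula for $r=\ell^{i-1}$, we obtain
\[
 \prod_{\ord\xi'=\ell^i}g(\eta+\xi')=\epsilon^bQ^h.
\]
Pairing $\xi'$ with $-\xi'$ gives
$j([\eta,\xi])^h=\epsilon^bg(-2\eta)^h$, and $g(-2\eta)=-(-1)^bq$ by
\eqref{eq:pure}. Since $h$ is odd, \eqref{eq:sign} follows.

If $\epsilon=-1$, then $C$ is maximal over $\F_Q$. If $\epsilon=1$, then
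$b=1$ and $b=2$ give the eigenvalues $q$ and $-q$. This excludes maximality
over any field $\F_{p^r}$. Indeed, maximality would make all normalized
eigenvalues over $\F_p$ roots of $Z^r=-1$. Their orders would then have a
common $2$-adic valuation, and so would the orders of the normalized
eigenvalues over $\F_Q$. Finally, $\ell\in\langle p\rangle_{2n}$ implies
$p\equiv3\pmod4$, and $p^k\equiv n-1\pmod4$. So $k$ is odd if and only if
$4\mid n$, which gives the stated condition.

\emph{Case (6), and case (7) with $p\equiv11\pmod{15}$.} The triples
$\frac1{12}(1,7,4)$ and $\frac1{15}(1,4,10)$ are equal to
$\frac1m(1,-p,p-1)$. By Lemma~\ref{lem:hermitian} and the description of
$S(C)$ in the proof of Proposition~\ref{prop:six}, the curve is maximal over
$\F_{p^2}$.

\emph{Case (4), and case (7) with $p\equiv7,13\pmod{15}$.} Let $\ell$ be a
prime dividing $n$ in the first case, and let $\ell=3$ in the second. Then
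$p$ has odd order modulo $\ell$, and $S(C)$ contains an element $[\eta,\xi]$
with $\eta$ of order $\ell$ and $\xi$ of order $5$. Maximality over a field
$\F_{q^2}\supseteq\F_p(\mu_m)$ would give
\[
 -q=j([\eta,\xi])\equiv j([0,\xi])=1\pmod{\mathfrak l}.
\]
This is impossible, since $-1\notin\langle p\rangle_\ell$.
\end{proof}

\section{The Chebyshev curves}\label{sec:chebyshev}

\begin{corollary}\label{cor:cheb}
Let $n\geq2$, $d\geq3$ and $p\nmid2nd$. Then $\Hh_{n,d}$ is supersingular if
and only if one of the cases \emph{(1)--(3)} of Theorem~\ref{thm:main}
occurs, or some power $q$ of $p$ satisfies $q\equiv-1\pmod{2n}$ and
$q\equiv\pm1\pmod{2d}$.
\end{corollary}

\begin{proof}
The curve comes from the reduced group of type~I generated by $s$ and the
annihilator of $\Lambda_{n,d}$. By Corollary~\ref{cor:Gamma}, the cover $X$
is supersingular exactly when $\langle p\rangle_m$ meets $-D$. If
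$\gcd(n,d)=1$, then $D=\{1,w\}$ with $w\equiv1\pmod{2n}$ and
$w\equiv-1\pmod{2d}$. Otherwise $D=1$, and the congruences
$q\equiv-1\pmod{2n}$ and $q\equiv1\pmod{2d}$ are incompatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
For $n=2$, the group $\Gamma$ of Corollary~\ref{cor:Gamma} is the one in the
statement. The number of odd characters of $\Gamma$ trivial on $H$ is $0$ if
$-1\in H$, and $\frac12[\Gamma:H]$ otherwise. By
Proposition~\ref{prop:two}(a), we have $E=\{\chi_4\}$ if all odd primes
dividing $d$ are $1$ modulo $4$, and $E=\emptyset$ otherwise. The formula now
follows from Proposition~\ref{prop:rank}. The last assertion is
Theorem~\ref{thm:maximal} together with case~(2) of Theorem~\ref{thm:main}.
\end{proof}

Table~\ref{tab:exceptional} summarizes the exceptional cases. The genera come
from Lemma~\ref{lem:eigenvalues}, and the last column from
Section~\ref{sec:frob}. By Dirichlet's theorem, each of the first five rows
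contains curves of unbounded genus. In row~(3), for instance, one may take
$n=4$ and any $\ell\equiv3\pmod8$; in row~(4), any prime $n\equiv3\pmod{40}$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}c l l >{\raggedright\arraybackslash}X@{}}
\toprule
case & genus & example & a field of maximality \\
\midrule
(1) & $\lfloor(d-1)/2\rfloor$ & $d=5$, $p=13$ & $\F_{p^{\phi(\ell^a)}}$ \\
(2) & $d/2-1$ & $d=8$, $p=5$ & $\F_{p^2}$ if $d=4$; otherwise none \\
(3) & $(n-1)(d-1)/2$ & $n=4$, $d=11$, $p=3$
& $\F_p(\mu_m)$ if $4\mid n$ and $\left(\frac\ell p\right)=-1$; otherwise none \\
(4) & $n-1$ & $n=43$, $p=13$ & none \\
(5) & $(\ell^a-1)|\Lambda|/2m$ & $\ell^a=13$, $p=7$ & $\F_{p^{\phi(\ell^a)}}$ \\
(6) & $1$ & $p=5$ & $\F_{p^2}$ \\
(7) & $2$ & $p=7$ & $\F_{p^2}$ if $p\equiv11\pmod{15}$; otherwise none \\
\bottomrule
\end{tabularx}
\caption{The supersingular quotients $C$, for reduced $G$, whose abelian
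cover $X$ is not supersingular. The last column refers to extensions of
$\F_p(\mu_m)$.}
\label{tab:exceptional}
\end{table}

\end{document}
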